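\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm I}
\newcommand{\bj}{\overline{\jmath}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\tl}{\mathtt l}
\newcommand{\tr}{\mathtt r}
\newcommand{\te}{\mathtt e}
\newcommand{\tw}{\mathtt w}
\newcommand{\lD}{\langle D\rangle}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
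\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Reducible KAM tori for the Degasperis--Procesi equation]
{A short construction of reducible KAM tori\\ for the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feola, Giuliani and Procesi proved that quasi-linear Hamiltonian perturbations of the
dispersive Degasperis--Procesi equation on the circle have Cantor families of small,
linearly stable, quasi-periodic solutions. We give a short self-contained proof. The
solution and the map which reduces its linearized equation are produced together by one
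Newton iteration, started from a finite Lindstedt series. No Birkhoff normal form,
action-angle variables, pseudo differential calculus or separate reducibility theorem is
needed, and a single conservation law replaces the Degasperis--Procesi hierarchy. The
argument also removes an arithmetic condition on the tangential sites, admits perturbations
of order seven instead of nine, and gives $C^\infty$ solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main result}

This paper concerns the small quasi-periodic solutions of
\begin{equation}\label{DP}
u_t-u_{xxt}+u_{xxx}-4u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=(4-\pa_{xx})\pa_x f'(u),
\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
where $f\in C^\infty(\R,\R)$ vanishes to high order at the origin. For $f=0$ this is the
integrable Degasperis--Procesi (DP) equation \cite{DP,DHH}. We work in the Sobolev spaces
$H^s_0(\T)$ of real functions with zero mean, and write \eqref{DP} as
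\begin{equation}\label{DP2}
u_t=Jh(u),\qquad h(u):=u-\tfrac12u^2+f'(u),\qquad J:=\pa_x+3\pa_x(1-\pa_{xx})^{-1}.
\end{equation}
One has $Je^{\ii jx}=\ii\lambda(j)e^{\ii jx}$ with
\[
\lambda(j):=j+\mu(j),\qquad \mu(j):=\frac{3j}{1+j^2}.
\]
These numbers are rational and the equation has no parameters, so all non-resonance has to
come from the amplitudes of the solution.

Fix $\nu\ge2$ distinct positive integers $\bj_1,\dots,\bj_\nu$, the \emph{tangential sites},
of which $\bj_1$ is the largest. Put
\[
S^+:=\{\bj_1,\dots,\bj_\nu\},\quad S:=S^+\cup(-S^+),\quad S^c:=\Z\setminus(S\cup\{0\}),\quad
\bj:=(\bj_a)_{a=1}^\nu,\quad \bo:=(\lambda(\bj_a))_{a=1}^\nu .
\]

\begin{defi}\label{packet}
Let $0<\tr<1$. The set $S^+$ is an \emph{$\tr$-wave packet} if $\bj_a>1/\tr$ and
$|\bj_a/\bj_1-1|\le\tr$ for all $a$.
\end{defi}

\begin{Teo}\label{Main1}
For every $\nu\ge2$ there is $\tr_0>0$ with the following property. Let $S^+$ be an
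$\tr$-wave packet with $\tr\le\tr_0$, let $f\in C^\infty(\R,\R)$ satisfy $f(u)=O(u^7)$, and
let $s\ge0$. Then there are $C>0$, a small $\varrho>0$ and a Cantor-like set
$\mathfrak A\subset\{\xi\in(0,\infty)^\nu:|\xi|<\varrho\}$ with
\begin{equation}\label{density}
\lim_{\e\to0}\ \e^{-2\nu}\,\big|\mathfrak A\cap[\e^2,2\e^2]^\nu\big|=1,
\end{equation}
such that for each $\xi\in\mathfrak A$ equation \eqref{DP} has a solution
$u(t,x)=U(\omega t,x)$. Here $\omega\in\R^\nu$ is diophantine,
$U\in C^\infty(\T^{\nu+1},\R)$, the map $\f\mapsto U(\f,\cdot)$ embeds $\T^\nu$ in
$H^1_0(\T)$, and
\begin{equation}\label{shape}
\Big\|U-2\sum_{a=1}^\nu\sqrt{\xi_a}\cos(\f_a+\bj_ax)\Big\|_{H^s(\T^{\nu+1})}
+|\omega-\bo|\le C|\xi| .
\end{equation}
\end{Teo}

\begin{Teo}[{\bf Linear stability}]\label{Main2}
For each of these solutions there are linear maps $\Upsilon(\f)$, $\f\in\T^\nu$, bounded on
every $H_0^{s'}(\T)$, $s'\ge0$, together with their inverses and uniformly in $\f$, such that
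$w=\Upsilon(\omega t)z$ transforms the linearized equation $w_t=J(h'(u)w)$ into
\[
\dot z_j=\ii\Omega_jz_j\quad(j\in S^c),\qquad \dot z_S=-\mathsf Bz_S,\quad z_S:=(z_j)_{j\in S}.
\]
The $\Omega_j$ are real and $\mathsf B$ is a constant matrix with $\mathsf B^2=0$. Every
solution of the linearized equation has the form
\[
w(t)=w^\flat(t)+t\sum_{a=1}^\nu c_a(\pa_{\f_a}U)(\omega t,\cdot),\qquad
\sup_{t\in\R}\|w^\flat(t)\|_{H^{s'}}+|c|\le C_{s',\xi}\|w(0)\|_{H^{s'}} .
\]
\end{Teo}

These statements contain Theorems 1 and 2 of Feola, Giuliani and Procesi \cite{FGP}. Our aim
is to prove them simply. The original argument takes about eighty pages and rests on three
companion papers \cite{FGP1,FGMP,FGPa}. The only results quoted without proof below are two
classical $C^s$ estimates for composition, stated in Appendix~\ref{tech}. We add some comments
on the statements.
\begin{itemize}
\item In \cite{FGP} it is assumed that $f=O(u^9)$ and, besides Definition~\ref{packet}, that
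$\sum_a\ell_a\mu(\bj_a)\neq0$ for all $\ell\in\Z^\nu$ with $\sum_a|\ell_a|=4$. The solutions
found there have finite Sobolev regularity.
\item As in the proof given in \cite{FGP}, stability concerns the directions transversal to
the torus. The term linear in $t$ is the usual drift of the phases along a torus whose
frequency varies with the amplitude.
\item The maps $\Upsilon(\f)$ are not claimed to be symplectic. This is not part of either
theorem of \cite{FGP}, and giving it up accounts for much of the simplification.
\end{itemize}

\subsection{Some literature}
KAM theory for PDEs goes back to Kuksin \cite{Ku} and Wayne \cite{W}. Semilinear equations
with derivatives and asymptotically linear dispersion were treated by Berti, Biasco and
Procesi, see \cite{BBP}. For quasi-linear equations the standard method is that of Baldi,
Berti and Montalto \cite{BBM1,BBM2}, which \cite{FGP} adapts to \eqref{DP}. After a weak
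Birkhoff normal form and the passage to action-angle variables, it runs a Nash--Moser scheme.
At every step the tangential and normal variables are decoupled as in \cite{BB}, and the normal
operator is regularized and then diagonalized by a further infinite iteration.

From \cite{FGP} we take the wave packet condition and the method of checking non-degeneracy
in the limit $\tr\to0$. We also take the idea, see \cite{FGPa}, that a commuting Hamiltonian
removes resonant terms, and the remark that the second Melnikov conditions for high modes
follow from those for the transport operator. All the necessary computations are redone here.

Several other ingredients have known sources. Quasi-periodic traveling waves are used in
\cite{BFM,FG}, the change of variables $\cA$ of Section~\ref{setting} in \cite{BBM1,BBM2}, and
the straightening of transport fields in \cite{FGMP}. Melnikov conditions that lose space
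derivatives appear in \cite{BBHM}. Geng and Zhou \cite{GZ} combine reversibility with momentum
conservation for the quasi-geostrophic equation, and keep the conjugated dispersive term in
the form of an elliptic inverse; formula \eqref{K} is in the same spirit. Correcting a torus
together with its Floquet transformation is classical in finite dimension, see Moser \cite{Mo}
and, for the parametrization method, \cite{CFH}.

The iteration closest to ours is that of Xue \cite{X} for reversible quasi-linear
Klein--Gordon equations. It too corrects the torus, the straightening and the normal conjugacy
in one loop with frozen divisors, and bounds Fourier tails through the bandwidth of the
current data. We claim no novelty for this architecture. In \cite{X} the mass makes the linear
frequencies non-resonant, so that result does not cover \eqref{DP}.

\subsection{The general strategy}
The equation is invariant under translations and under $(t,x)\mapsto(-t,-x)$. We therefore
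look for an even function $u$ on $\T^\nu$, of size $\e$, such that $u(\omega t+\bj x)$ is a
solution. We solve three equations at once:
\begin{itemize}
\item[$(i)$] $F=0$, the equation for $u$;
\item[$(ii)$] $G=0$, which says that $x\mapsto x+b$ straightens the characteristics;
\item[$(iii)$] $R=0$, which says that a matrix $\Psi$ puts the remaining operator, of order
$-1$, in normal form.
\end{itemize}
Each equation has divisors of size about $\e^2$, and each correction perturbs the next
equation. An error $\e^6\zeta$ in $F$ changes $u$, hence $G$, by $\e^4\zeta$. This changes $b$,
hence $R$, by $\e^2\zeta$, and finally $\Psi$ by $\zeta$. The scheme is quadratic in $\zeta$, so
it can start as soon as $F=O(\e^7)$, $G=O(\e^5)$ and $R=O(\e^3)$.

\subsection{Main novelties and scheme of the proof}
In \textbf{Section~\ref{setting}} we conjugate the linearized operator by an exact formula.
A Neumann series then does the work of the Egorov theorem and of the classes of tame operators
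in \cite{FGP,FGP1}.

In \textbf{Section~\ref{nonlin}} we write the three equations. The tangential modes are not
split off. They form a $2\nu\times2\nu$ block of the normal form, which reversibility forces to
be nilpotent.

In \textbf{Section~\ref{first}} we build the first approximation. Only the conserved density
$(1-u+u_{xx})^{1/3}$ is used. It removes the resonances of the Lindstedt series, and it also
gives $b$ explicitly, which is why the arithmetic condition of \cite{FGP} disappears.

\textbf{Section~\ref{newton}} contains the Newton step and \textbf{Section~\ref{iter}} the
iteration. We let the second Melnikov conditions lose one space derivative, which a remainder
of order $-1$ can afford. The measure estimate then costs only a logarithm. This avoids the
second diophantine constant of \cite{FGP} and the extra normal form steps that it requires.

\section{Functional Setting}\label{setting}

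Constants may depend on $\nu$, $S$ and $f$. We write $|k|:=\sum_a|k_a|$ and
$\lr k:=\max\{1,|k|\}$, and $\te_1,\dots,\te_\nu$ is the canonical basis of $\Z^\nu$. Indices
$s$ of norms are non-negative integers, and $s_0:=\nu+2$.

\smallskip\noindent{\bf Traveling waves.}
Put $\theta:=\f+\bj x$. A \emph{traveling wave} is a function of $(\f,x)\in\T^{\nu+1}$ of the
form $v=\sum_{k\in\Z^\nu}v_ke^{\ii k\cdot\theta}$; we identify it with a function on $\T^\nu$.
We write $\pa_\omega:=\omega\cdot\pa_\f$, so that $\pa_x=\pa_{\bj}$ on traveling waves. The
\emph{mean} $\lr v_x$ is always taken in $x$. It consists of the modes with $\bj\cdot k=0$.

\smallskip\noindent{\bf Linear operators.}
By a \emph{matrix} we mean a $\f$-dependent operator on functions of $x$ of the form
\[
A[e^{\ii jx}]=\sum_{k\in\Z^\nu}A(k,j)\,e^{\ii(k\cdot\f+j'x)},\qquad j':=j+\bj\cdot k .
\]
For a pair $(k,j)$ the symbol $j'$ always has this meaning. Products are given by
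\begin{equation}\label{prod}
(AA')(k,j)=\sum_{\ell}A(k-\ell,j+\bj\cdot\ell)\,A'(\ell,j).
\end{equation}
Fourier multipliers, such as $\lD:=\diag\lr j$, are matrices. So is multiplication by a
traveling wave $v$, with entries $v_k$. Matrices map traveling waves to traveling waves:
$A[v]$ has the coefficients $(A\circ v)(k,0)$. A matrix \emph{on zero mean functions} is one
in which only the indices $j,j'\neq0$ occur.

For $\alpha\in\R^\nu$ let $\dd_\alpha A$ have the entries $\ii(\alpha\cdot k)A(k,j)$. Then
$[\pa_\omega-m\pa_x,A]=\dd_{\omega-m\bj}A$. The projector $\Pi_N$ keeps the entries with
$|k|\le N$, and $\Pi_N^\perp:=\Id-\Pi_N$. We say that $A$ has \emph{degree} $\le N$ if
$\Pi_NA=A$.

\smallskip\noindent{\bf Parity.}
Even and odd functions are understood to be real, and parity refers to
$(\f,x)\mapsto(-\f,-x)$. A real operator is \emph{even} if it preserves parity and \emph{odd}
if it reverses it. Thus an even matrix has real entries with $A(-k,-j)=A(k,j)$, and an odd
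matrix has imaginary entries with $A(-k,-j)=-A(k,j)$. The operators $\pa_\omega$, $\pa_x$, $J$
are odd.

\smallskip\noindent{\bf Lipschitz norms.}
Everything depends on a parameter $\xi$ in a compact set $\cG\subseteq[1,4]^\nu$. For a scalar
function $y$ on $\cG$ and a matrix $A$ we set
\[
|y|_j:=\sup_\cG|y|+\lr j^{-1}\Lip_\cG y,\qquad
\|A\|_s:=\sum_k\lr k^s\sup_j|A(k,j)|_j .
\]
The norm $\|A\|^{\sup}_s$ is obtained by dropping the Lipschitz part. For a traveling wave,
$\|v\|_s=\sum_k\lr k^s|v_k|_0$. Scalars and vectors are treated as constant traveling waves.
Operators of order $-1$ are measured by $\|A\lD\|_s$.

\begin{defi}
Let $M\ge1$ and $\eta>0$. We write $A\prec_M\eta$ if
\[
\|A\|_s\le C_s\,\eta\,M^{s+c}\qquad\text{for all }s .
\]
In every use of this notation the exponent $c$ depends only on $\nu$, and the constants $C_s$
are independent of $M$, $\eta$, $\cG$ and of the small parameter $\e$.
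\end{defi}

For a real traveling wave $b$ define
\[
(\cC_bw)(\f,x):=w(\f,x+b(\f,x)),\qquad \cA_b:=(1+b_x)\,\cC_b .
\]
On traveling waves $\cC_b$ is the composition with $\theta\mapsto\theta+\bj\,b(\theta)$. If $b$
is small in $C^1$, then $\cA_b$ is invertible and preserves the mean. If $b$ is odd, both
operators are even.

The next lemma, proved in Appendix~\ref{tech}, is all the calculus we need. In it and in
Lemma~\ref{conj}, the exponents in the conclusions depend only on $\nu$ and on the exponents in
the hypotheses.

\begin{lem}\label{calc}
There is $c_0>0$ such that the following holds, with $\prec$ standing for $\prec_M$.
\begin{itemize}
\item[(i)] Let $A\prec\eta$. If a matrix $A'$, a traveling wave $v$ and a vector $\alpha$ are
$\prec\eta'$, then $AA'$, $A[v]$ and $\dd_\alpha A$ are $\prec\eta\eta'$, and $Jv\prec\eta'$.
If $A\lD\prec\eta$, then $AA'\lD$ and $A'A\lD$ are $\prec\eta\eta'$.
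\item[(ii)] If $A\prec1$ and $\|A\|_0^{\sup}\le1/2$, then $(\Id+A)^{-1}\prec1$.
\item[(iii)] If $u\prec1$ is real, $\|u\|_0\le1$ and $\phi\in C^\infty(\R)$, then
$\phi(u)\prec1$.
\item[(iv)] If $b\prec1$ is real, $\|b\|_{s_0}\le c_0$ and $v\prec\eta$, then $\cC_b^{\pm1}v$
and $\cA_b^{\pm1}v$ are $\prec\eta$.
\end{itemize}
\end{lem}

\begin{lem}[{\bf Conjugation}]\label{conj}
Let $p,b$ be smooth real traveling waves with $\|b\|_{s_0}\le c_0$, where $c_0$ is small
enough. Let $\omega\in\R^\nu$ and $m\in\R$. Write $\cC:=\cC_b$, $\cA:=\cA_b$ and
\[
G:=\pa_\omega b-p(1+b_x)+m,\qquad g:=\cC^{-1}G,\qquad q:=\cC^{-1}\big[(1+b_x)^{-1}\big].
\]
Then
\begin{align}
(\pa_\omega-p\,\pa_x)\,\cC&=\cC\,(\pa_\omega-m\pa_x+g\,\pa_x),\label{transport}\\
(\pa_\omega-J\circ p)\,\cA&=\cA\,(\pa_\omega-m\pa_x-K+\pa_x\circ g),\label{conjA}
\end{align}
where $K=K(p,b):=\cA^{-1}(J-\pa_x)\,p\,\cA$ is the matrix
\begin{equation}\label{K}
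K=\tfrac32\,q\,\big[(q-\pa_x)^{-1}-(q+\pa_x)^{-1}\big]\circ(\cC^{-1}p).
\end{equation}
If $p,b\prec_M1$, then $K\lD\prec_M1$. If $(p_+,b_+)$ is a second such pair and $p_+-p$ and
$b_+-b$ are $\prec_M\eta$, then $\big(K(p_+,b_+)-K(p,b)\big)\lD\prec_M\eta$.
\end{lem}

\begin{proof}
Identity \eqref{transport} is the chain rule. Apply it to a local primitive in $x$ of a given
function, differentiate in $x$, and use $\pa_x\cC=\cA\pa_x$. This gives
$(\pa_\omega-\pa_x\circ p)\cA=\cA(\pa_\omega-m\pa_x+\pa_x\circ g)$, hence \eqref{conjA}.
Formula \eqref{K} follows from
\[
J-\pa_x=\tfrac32\big[(1-\pa_x)^{-1}-(1+\pa_x)^{-1}\big],\qquad
\cC^{-1}\pa_x\cC=q^{-1}\pa_x,\qquad \cA=\cC\circ q^{-1}.
\]
By \eqref{Cs2} we have $\|q-1\|_0^{\sup}\le C\|b\|_{s_0}\le1/2$. So Lemma~\ref{calc} applies to
\begin{equation}\label{resolvent}
(q\mp\pa_x)^{-1}=\big(\Id+(1\mp\pa_x)^{-1}(q-1)\big)^{-1}(1\mp\pa_x)^{-1}
\end{equation}
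and gives $(q\mp\pa_x)^{-1}\lD\prec_M1$ and $K\lD\prec_M1$.

For the last claim let $\hat b:=b_+-b$ and $b^t:=b+t\hat b$. Then
\begin{equation}\label{dC}
\frac{d}{dt}\,\cC_{b^t}v=\hat b\,\cC_{b^t}v_x,\qquad
\frac{d}{dt}\,\cC_{b^t}^{-1}v=-\cA_{b^t}^{-1}(\hat b\,v_x).
\end{equation}
Hence the variations of $q$ and of $\cC^{-1}p$ are $\prec_M\eta$. We conclude by the identity
$(q_+\mp\pa_x)^{-1}-(q\mp\pa_x)^{-1}=-(q_+\mp\pa_x)^{-1}(q_+-q)(q\mp\pa_x)^{-1}$.
\end{proof}

The range of $K$ consists of functions with zero mean. From now on $K$ is regarded as a matrix
on zero mean functions.

\section{The nonlinear functional setting}\label{nonlin}

Let $\tl(\pm\bj_a):=\pm\te_a$, and $\tl(j):=0$ for $j\notin S$. A pair
$(k,j)\in\Z^\nu\times\Z$ is \emph{trivial} if
\[
k^*:=k+\tl(j)-\tl(j')=0 .
\]
Taking the scalar product with $\bj$, one sees that the trivial pairs with $j,j'\ne0$ are of
two kinds: either $k=0$ and $j\in S^c$, or $j,j'\in S$ and $k=\tl(j')-\tl(j)$. The pair $(k,0)$
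is trivial exactly when $k=0$ or $k=\pm\te_a$ for some $a$.

A \emph{block} is a matrix supported on trivial pairs of the second kind. Let $\cT$ be the span
of the functions $e^{\pm\ii\theta_a}$, and $\Pi_\cT$ the orthogonal projector onto it. A block
commutes with $\Pi_\cT$ on traveling waves, since it does not change the value of
$k-\tl(\bj\cdot k)$ for a mode $e^{\ii k\cdot\theta}$. Restriction to $\cT$ identifies the
algebra of blocks with the algebra of endomorphisms of $\cT$. An odd block maps the span of the
$\cos\theta_a$ into the span of the $\sin\theta_a$, and conversely.

\begin{defi}\label{state}
A \emph{state} on $\cG$ is a family $X=(u,\omega,b,m,\Psi,Z)$, depending on $\xi\in\cG$, in which
\begin{itemize}
\item $u$ is an even traveling wave with zero mean and $\|u\|_0\le1$, and $\omega\in\R^\nu$;
\item $b$ is an odd traveling wave with $\|b\|_{s_0}\le c_0$, and $m\in\R$;
\item $\Psi$ and $Z$ are matrices on zero mean functions, $\Psi$ is even with
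$\|\Psi-\Id\|_0\le1/2$, and $Z$ is odd and supported on trivial pairs.
\end{itemize}
It has \emph{degree} $\le N$ if $u,b,\Psi$ do. Put $p:=h'(u)$, $\alpha:=\omega-m\bj$ and
$K:=K(p,b)$. The \emph{errors} of $X$ are
\begin{equation}\label{errors}
F:=\pa_\omega u-Jh(u),\qquad G:=\pa_\omega b-p(1+b_x)+m,\qquad
R:=\dd_\alpha\Psi-K\Psi+\Psi Z .
\end{equation}
\end{defi}

Here $F$ is odd with zero mean, $G$ is even, and $K$ and $R$ are odd. Set
\[
\cL:=\pa_\omega-J\circ p,\qquad \Phi:=\cA_b\Psi,\qquad \cN:=\pa_\omega-m\pa_x-Z .
\]
By \eqref{conjA}, on functions with zero mean,
\begin{equation}\label{LPhi}
\cL\Phi=\Phi\cN+\cR,\qquad \cR:=\cA_b\big(R+\pa_x\circ(\cC_b^{-1}G)\circ\Psi\big).
\end{equation}

\smallskip\noindent{\bf The normal form.}
Define real numbers $\kappa_j$ by $Z(0,j)=\ii\kappa_j$ for $j\in S^c$, and $\kappa_j:=0$ for
$j\in S\cup\{0\}$. Let $\Omega_j:=mj+\kappa_j+\alpha\cdot\tl(j)$, so that
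$\Omega_j=\omega\cdot\tl(j)$ for $j\in S$. Then
\[
\cN=\cD+B,\qquad \cD:=\pa_\omega-\ii\diag(\Omega_j),
\]
where $B$ is an odd block. The small divisors are
\begin{equation}\label{delta}
\delta(k,j):=\omega\cdot k+\Omega_j-\Omega_{j'}=\alpha\cdot k^*+\kappa_j-\kappa_{j'} .
\end{equation}
Indeed $\cD e^{\ii k\cdot\theta}=\ii\delta(k,0)e^{\ii k\cdot\theta}$, and
$\ad_\cD A:=[\cD,A]$ has the entries $\ii\delta(k,j)A(k,j)$. Since $\delta$ vanishes on trivial
pairs, $\cD$ vanishes on $\cT$ and commutes with all blocks.

Given $\e>0$, we measure errors and differences of states by
\begin{align*}
\cE(X)&:=\e^{-6}\|F\|_0+\e^{-4}\|G\|_0+\e^{-2}\|R\lD\|_0,\\
\tn{\hat X}_s&:=\e^{-4}\big(\|\hat u\|_s+|\hat\omega|_0+|\hat m|_0\big)
+\e^{-2}\big(\|\hat b\|_s+\|\hat Z\lD\|_s\big)+\|\hat\Psi\|_s+\e^2\|\hat\Psi\lD\|_s .
\end{align*}

\section{The first approximation}\label{first}

In this section $\xi\in\cG_0:=[1,4]^\nu$, and $O(\e^n)$ refers to every norm $\|\cdot\|_s$. The
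parameter of Theorem~\ref{Main1} will be $\e^2\xi$. Put
\[
z_{\pm\bj_a}:=\sqrt{\xi_a}\,e^{\pm\ii\theta_a},\qquad u^{(1)}:=\sum_{n\in S}z_n,\qquad
K^{(0)}:=\diag(\ii\mu(j)).
\]

\begin{prop}\label{start}
If $\tr$ and $\e$ are small enough, there is a state $X_0$ on $\cG_0$, of degree $\le6$, with
$\cE(X_0)\le C\e$. It satisfies
\begin{equation}\label{sizes0}
u=\e u^{(1)}+O(\e^2),\quad b=O(\e),\quad(\Psi-\Id)\lD=O(\e),\quad(Z-K^{(0)})\lD=O(\e^2),
\end{equation}
and
\begin{equation}\label{freq}
\begin{aligned}
m&=1+\tfrac23\e^2\sum_{a'}(1+\bj_{a'}^2)\,\xi_{a'}+O(\e^3),\\
\alpha_a&=\mu(\bj_a)+\e^2\sum_{a'}\tw(\bj_a,\bj_{a'})\,\xi_{a'}+O(\e^3),\\
\kappa_j&=\mu(j)+\e^2\sum_{a'}\tw(j,\bj_{a'})\,\xi_{a'}\qquad(j\in S^c),
\end{aligned}
\end{equation}
where
\begin{equation}\label{w}
\tw(j,n):=-\frac23\,\frac{j(1+n^2)^3}{(3+j^2+n^2)^2-j^2n^2}\quad(j\ne\pm n),\qquad
\tw(n,n):=-\frac49\,\frac{(1+n^2)(n^2-2)}{n}.
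\end{equation}
\end{prop}

The proof needs some information on resonances. Let
$\tilde\lambda(j):=(1+j^2)^2\lambda(j)=j^5+5j^3+4j$ and
\[
d_\ell:=\sum_a\ell_a\lambda(\bj_a)-\lambda(\bj\cdot\ell),\qquad
\tilde d_\ell:=\sum_a\ell_a\tilde\lambda(\bj_a)-\tilde\lambda(\bj\cdot\ell),\qquad
\bar\delta(k,j):=\bo\cdot k+\lambda(j)-\lambda(j').
\]
The following lemma is proved in Appendix~\ref{nondeg}.

\begin{lem}[{\bf Resonances}]\label{res}
If $\tr$ is small enough, the following holds.
\begin{itemize}
\item[(i)] If $2\le|\ell|\le6$ and $\bj\cdot\ell\ne0$, then $(d_\ell,\tilde d_\ell)\ne(0,0)$.
If moreover $|\ell|$ is even, then $d_\ell\ne0$.
\item[(ii)] If $0<|k|\le4$ and $\bj\cdot k=0$, then $\bo\cdot k\neq0$.
\item[(iii)] On the non-trivial pairs with $|k|\le2$ and $j,j'\ne0$, the function
$\bar\delta$ is bounded away from zero.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof of Proposition \ref{start}}]
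Call a Taylor expansion in $\e$ \emph{graded} if the coefficient of $\e^n$ contains only modes
with $|k|\le n$ and $|k|\equiv n$ modulo $2$. This property is preserved by products, by Fourier
multipliers, by composition with smooth functions, and by $\cC_b^{\pm1}$ when $b=O(\e)$ is
graded. All expansions below are graded, with coefficients smooth in $\xi$.

\smallskip\noindent{\bf Step 1: a commuting vector field.}
Let $V(u):=J(u-u^2/2)$ and $\rho:=(1-u+u_{xx})^{1/3}$. The function $y:=\rho^3$ satisfies
$(1-u)y_x-3u_xy=-(1-\pa_{xx})V(u)$. Therefore
\begin{equation}\label{cons}
\pa_\omega\rho-\big((1-u)\rho\big)_x=-\tfrac13\rho^{-2}(1-\pa_{xx})\big(\pa_\omega u-V(u)\big),
\end{equation}
and the same holds with $\pa_t$ in place of $\pa_\omega$. This is the conservation law behind
the reciprocal transformation of \cite{DHH}.

Let $I(u):=-\frac92\int\rho\,dx$ and $H(u):=\int(u^2/2-u^3/6)\,dx$, so that $V=J\nabla H$. By
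\eqref{cons}, $(\nabla I,J\nabla H)_{L^2}=0$ for all small smooth $u$. The gradient of this
identity is $\nabla^2I\,J\nabla H=\nabla^2H\,J\nabla I$. Hence the field
$\tilde V:=J\nabla I=\frac32J(1-\pa_{xx})\rho^{-2}$ satisfies $d\tilde V[V]=dV[\tilde V]$. It
vanishes at $u=0$, and its linear part is $\diag(\ii\tilde\lambda(j))$. For any
$\omega,\tilde\omega\in\R^\nu$ it follows that
\begin{equation}\label{comm}
\big(\pa_{\tilde\omega}-d\tilde V(u)\big)\big[\pa_\omega u-V(u)\big]
=\big(\pa_\omega-dV(u)\big)\big[\pa_{\tilde\omega}u-\tilde V(u)\big].
\end{equation}

\smallskip\noindent{\bf Step 2: $u$ and $\omega$.}
We solve $\pa_\omega u=V(u)$ and $\pa_{\tilde\omega}u=\tilde V(u)$ together, starting from
$u=\e u^{(1)}$, $\omega=\bo$, $\tilde\omega=(\tilde\lambda(\bj_a))_a$. Suppose that, for some
$2\le n\le6$,
\[
\pa_\omega u-V(u)=\e^nE+O(\e^{n+1}),\qquad
\pa_{\tilde\omega}u-\tilde V(u)=\e^n\tilde E+O(\e^{n+1}).
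\]
The functions $E,\tilde E$ are odd and have zero mean. By \eqref{comm},
$\tilde d_\ell E_\ell=d_\ell\tilde E_\ell$. So, by Lemma~\ref{res}(i), for $2\le|\ell|\le n$
and $\bj\cdot\ell\neq0$ there is a unique number $u^{(n)}_\ell$ with
\[
(E_\ell,\tilde E_\ell)=-\ii\,(d_\ell,\tilde d_\ell)\,u^{(n)}_\ell .
\]
These numbers define an even function $u^{(n)}$ with zero mean, and adding $\e^nu^{(n)}$ to $u$
cancels the corresponding modes. What remains of $E$ and $\tilde E$ is a combination of the
$\sin\theta_a$, which can be present only for odd $n$. It is cancelled by corrections of order
$\e^{n-1}$ to $\omega$ and $\tilde\omega$. We thus reach $\pa_\omega u-V(u)=O(\e^7)$.

The term $Jf'(u)$ is $O(\e^6)$, and its coefficient of order six has only modes with even
$|\ell|\le6$ and $\bj\cdot\ell\ne0$. For them $d_\ell\ne0$, so a further change of $u^{(6)}$
removes it. Now
\[
F=O(\e^7),\qquad \pa_\omega u-V(u)=O(\e^6),\qquad p=1-u+O(\e^5).
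\]

\smallskip\noindent{\bf Step 3: $b$ and $m$.}
By \eqref{cons}, $\pa_\omega\rho-(p\rho)_x=O(\e^5)$, and so $\pa_\omega\lr\rho_x=O(\e^5)$.
Define the odd function $b'$ with zero mean by $1+b'_x=\rho/\lr\rho_x$. The $x$-derivative of
$\pa_\omega b'-p(1+b'_x)$ is then $O(\e^5)$. Computing its mean, we get
\[
\pa_\omega b'-p(1+b'_x)=-\lr{p\rho}_x/\lr\rho_x+O(\e^5).
\]
By Lemma~\ref{res}(ii) we can solve $\pa_\omega b''+m=\lr{p\rho}_x/\lr\rho_x+O(\e^5)$ order by
order, with $m$ constant and $b''$ odd and independent of $x$. Let $b$ be the Taylor polynomial
of order four of $b'+b''$. Then $G=O(\e^5)$. The formula for $m$ follows from
\[
\lr{p\rho}_x/\lr\rho_x=1+\tfrac13\e^2\lr{u^{(1)}(1-\pa_{xx})u^{(1)}}_x+O(\e^3).
\]

\smallskip\noindent{\bf Step 4: $\Psi$ and $Z$.}
Insert the expansions of $q$ and $\cC^{-1}p$ in \eqref{K} and \eqref{resolvent}. By
Lemma~\ref{calc} with $M=1$ we obtain a graded expansion
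\[
K\lD=\big(K^{(0)}+\e K^{(1)}+\e^2K^{(2)}\big)\lD+O(\e^3),\qquad K^{(n)}\lD=O(1).
\]
Take $\Psi=\Id+\e\Psi^{(1)}+\e^2\Psi^{(2)}$ and $Z=K^{(0)}+\e^2Z^{(2)}$. Since
$\alpha=\bo-\bj+O(\e^2)$, the terms of order $\e$ and $\e^2$ in $R$ vanish if, entry by entry,
\[
\ii\bar\delta\,\Psi^{(1)}=K^{(1)},\qquad
\ii\bar\delta\,\Psi^{(2)}+Z^{(2)}=K^{(2)}+K^{(1)}\Psi^{(1)} .
\]
No pair with $|k|=1$ and $j,j'\neq0$ is trivial. We let $Z^{(2)}$ be the part of the last right
hand side supported on trivial pairs, and divide the other entries by $\ii\bar\delta$. By
Lemma~\ref{res}(iii), $\Psi^{(n)}\lD=O(1)$. Thus $R\lD=O(\e^3)$, so that $\cE(X_0)\le C\e$, and
\eqref{sizes0} holds.

\smallskip\noindent{\bf Step 5: the frequencies.}
For $j,n,j+n\neq0$, formula \eqref{factor} with $n_2=0$ gives
\[
\Gamma(j,n):=\frac{\lambda(j+n)}{\lambda(j)+\lambda(n)-\lambda(j+n)}
=\frac{(1+j^2)(1+n^2)(4+(j+n)^2)}{3jn\,(3+j^2+jn+n^2)} .
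\]
The terms of order $\e^2$ in $F$ give
$u^{(2)}=-\frac12\sum_{j,n\in S,\,j+n\ne0}\Gamma(j,n)z_jz_n$. At order $\e^3$ the mode $\te_a$
gives $\omega^{(2)}_a\sqrt{\xi_a}=-\lambda(\bj_a)(u^{(1)}u^{(2)})_{\te_a}$, that is
\begin{equation}\label{om2}
\omega_a^{(2)}=\lambda(j)\Big(\tfrac12\Gamma(j,j)|z_j|^2
+\sum_{n\in S,\ n\ne\pm j}\Gamma(j,n)|z_n|^2\Big),\qquad j=\bj_a .
\end{equation}
Now fix $j\in S^c$ and expand $\Phi e^{\ii jx}=e^{\ii jx}(1+\e v^{(1)}+\e^2v^{(2)}+\dots)$ and
$\Omega_j=\lambda(j)+\e^2\Omega_j^{(2)}+\dots$. By \eqref{LPhi}, the function
$(\pa_\omega-J\circ(1-u)+\ii\Omega_j)\Phi e^{\ii jx}$ has no terms of order less than three in
$\e$. At order $\e$ this gives $v^{(1)}=-\sum_{n\in S}\Gamma(j,n)z_n$. At order $\e^2$ the mode
$k=0$ gives
\begin{equation}\label{Om2}
\Omega_j^{(2)}=-\lambda(j)\,(u^{(1)}v^{(1)})_0=\lambda(j)\sum_{n\in S}\Gamma(j,n)|z_n|^2 .
\end{equation}
Finally, with $Q:=(3+j^2+n^2)^2-j^2n^2$,
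\begin{align*}
\lambda(j)\big(\Gamma(j,n)+\Gamma(j,-n)\big)
&=\tfrac23\,j(1+n^2)\,\frac{(4+j^2)(2+j^2+n^2)}{Q}
=\tfrac23\,j(1+n^2)\Big(1-\frac{(1+n^2)^2}{Q}\Big),\\
\tfrac12\lambda(n)\Gamma(n,n)&=\tfrac29\,(1+n^2)(4+n^2)/n .
\end{align*}
Since $\alpha_a=\omega_a-m\bj_a$ and $\kappa_j=\Omega_j-mj$, formulas \eqref{om2} and
\eqref{Om2} yield \eqref{freq} and \eqref{w}. There is no remainder in $\kappa_j$ because
$Z=K^{(0)}+\e^2Z^{(2)}$ exactly.
\end{proof}

\section{The Newton step}\label{newton}

From now on $\e$ is small. A state $X$ is \emph{admissible} if
$\tn{X-X_0}_{s_0}\le\e^{1/4}$. By Proposition~\ref{start}, an admissible state satisfies
\begin{equation}\label{adm}
\begin{gathered}
\|u-\e u^{(1)}\|_{s_0}+\|B\|_0\le C\e^2,\qquad \|b\|_{s_0}\le C\e,\qquad
\|\Psi-\Id\|_0\le2\e^{1/4},\qquad \|(\Psi-\Id)\lD\|_0\le\e^{-2},\\
\|Z\lD\|_0\le C,\qquad |\kappa_j|\le C\lr j^{-1},\qquad \Lip\alpha+\Lip\kappa_j\le C\e^2 .
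\end{gathered}
\end{equation}
Given $N\ge6$, put
\[
N_+:=N^{3/2},\qquad \tau:=2\nu+1,\qquad \gamma:=\e^2N^{-\tau}.
\]
The \emph{non-resonance conditions at scale $N$} are
\begin{align}
|\alpha\cdot k|\ge\gamma,\quad|\omega\cdot k|&\ge\gamma
&&\text{for }0<|k|\le N_+,\label{M1}\\
|\delta(k,j)|&\ge\gamma\lr j^{-1}
&&\text{for all non-trivial }(k,j)\text{ with }|k|\le N_+ .\label{M2}
\end{align}
The condition on $\omega\cdot k$ serves only to make the final frequency diophantine.

A non-trivial pair has $k\ne0$. If $|k|\le N_+$ and $|j|\ge C_1/\gamma$, with $C_1$ large, then
$|j'|\ge|j|/2>\bj_1$. In that case $k^*=k$ and $|\kappa_j|+|\kappa_{j'}|\le\gamma/2$. Hence, by
\eqref{delta},
\begin{equation}\label{high}
\text{\eqref{M1} implies }\ |\delta(k,j)|\ge\gamma/2\quad
\text{for }0<|k|\le N_+,\ |j|\ge C_1/\gamma .
\end{equation}
Suppose that \eqref{M1} and \eqref{M2} hold on all of $\cG$. Then
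$|\delta|^{-1}\le C\min\{\lr j/\gamma,\gamma^{-2}\}$. Moreover
$\Lip(1/\delta)\le\Lip\delta/\inf|\delta|^2$ and $\Lip\delta\le C\e^2N_+$. So, for the indices
in \eqref{M1} and \eqref{M2},
\begin{equation}\label{div}
\Big|\frac1{\alpha\cdot k}\Big|_0\le CN^{3\tau+2}\e^{-2},\qquad
\Big|\frac1{\delta(k,j)}\Big|_j\le CN^{3\tau+2}\min\{\e^{-2}\lr j,\ \e^{-4}\}.
\end{equation}
The weight $\lr j^{-1}$ in the definition of $|\cdot|_j$ was chosen for the sake of this bound.

\begin{prop}[{\bf Newton step}]\label{step}
There is $\sigma=\sigma(\nu)\ge1$ such that, for every $\vartheta\ge4\sigma$, the following
holds with some $N_*(\vartheta)$ independent of $\e$. Let $N\ge N_*(\vartheta)$ and suppose that
$\zeta:=N^{-\vartheta}\le\sqrt\e$. Let $X$ be an admissible state of degree $\le N$ which
satisfies \eqref{M1} and \eqref{M2} on $\cG$, and assume $\cE(X)\le\zeta$. Then there is a state
$X_+$ on $\cG$, of degree $\le N_+$, with
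\[
\tn{X_+-X}_0\le N^\sigma\zeta,\qquad \cE(X_+)\le N^\sigma\zeta^2 .
\]
The construction of $X_+$ does not depend on $\vartheta$.
\end{prop}

\begin{proof}
Let $M:=N^{5/4}$, and write $\prec$ for $\prec_M$ and $\Pi$ for $\Pi_{N_+}$. In this proof the
constants $C_s$ may depend on $\vartheta$, while the exponents $c$ do not. Only finitely many
relations $A\prec\eta$ occur. We choose first $\sigma$ and then $N_*$ so large that each of them
implies $\|A\|_{s_0}\le N^{\sigma-1}\eta$. Since $N^\sigma\zeta\le\zeta^{3/4}\le\e^{3/8}$, the
corrections found below preserve the smallness required in Definition~\ref{state} and in
Lemmas~\ref{calc} and \ref{conj}.

\smallskip\noindent{\bf Tails.}
Let $t\ge52\vartheta$ be an integer, so that $N^{-t/4}\le\zeta^{13}\le\e^6\zeta$. We have
$\|\Pi_L^\perp A\|_s\le L^{-t}\|A\|_{s+t}$ for all $L\ge1$, and $M/N=N_+/M=N^{1/4}$. Therefore
\begin{equation}\label{tails}
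A\prec_N\eta\ \Longrightarrow\ \Pi_M^\perp A\prec\e^6\zeta\,\eta,\qquad\qquad
A\prec\eta\ \Longrightarrow\ \Pi^\perp A\prec\e^6\zeta\,\eta .
\end{equation}
Since $X$ has degree $\le N$, \eqref{adm} gives
\[
u,b\prec_N\e,\qquad \Psi^{\pm1},\,Z\lD\prec_N1,\qquad(\Psi-\Id)\lD\prec_N\e^{-2},\qquad
B\prec_N\e^2 .
\]
By Lemmas~\ref{calc} and \ref{conj}, $F,G\prec_N1$ and $R\lD\prec_N\e^{-2}$. We bound the part
$\Pi_M^\perp$ of each error by \eqref{tails}, and the part $\Pi_M$ by
$\|\Pi_MA\|_s\le M^s\|A\|_0$ and $\cE(X)\le\zeta$. The result is
\begin{equation}\label{errsizes}
F\prec\e^6\zeta,\qquad G\prec\e^4\zeta,\qquad R\lD\prec\e^2\zeta .
\end{equation}
In particular, if $v\prec\eta$ has zero mean, then $\Phi^{\pm1}v\prec\eta$ and
$\cR v\prec\e^2\zeta\eta$.

\smallskip\noindent{\bf Step 0: the block is nilpotent.}
Consider the odd functions $t_a:=\e^{-1}\Phi^{-1}\pa_{\theta_a}u\prec1$. The norm $\|\cdot\|_0$
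dominates the operator norm on $L^2(\T^\nu)$. So \eqref{adm} gives, uniformly in $\xi$,
\begin{equation}\label{ta}
t_a=-2\sqrt{\xi_a}\sin\theta_a+O(\e^{1/4})\qquad\text{in }L^2(\T^\nu).
\end{equation}
Thus the $\Pi_\cT t_a$ form a basis of the span of the $\sin\theta_a$, and the change of basis
and its inverse are $\prec1$.

Differentiating the definition of $F$ gives $\cL\,\pa_{\theta_a}u=\pa_{\theta_a}F$. By
\eqref{LPhi},
\begin{equation}\label{Nta}
\cN t_a=\Phi^{-1}\big(\e^{-1}\pa_{\theta_a}F-\cR t_a\big)\prec\e^2\zeta .
\end{equation}
Since $\Pi_\cT\cN=B\Pi_\cT$, we conclude that $B[\sin\theta_a]\prec\e^2\zeta$ for all $a$.

Replace $B$ by the odd block which agrees with it on the $\cos\theta_a$ and vanishes on the
$\sin\theta_a$. This changes $Z$ by a block $\prec\e^2\zeta$. It leaves $\cD$ unchanged, and
\eqref{errsizes} and $B\prec\e^2$ remain true. We keep the same notation for the modified state.
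An odd block sends cosines to sines, so now
\[
B^2=0,\qquad\text{and hence}\qquad \cN(\cD-B)=\cD^2,\qquad \ad_B^3=0 .
\]
In the rest of the proof $\cC$, $\Phi$, $\cL$, $\cN$, $\cD$, $B$, $\cR$ and $\alpha$ refer to
this state. A hat denotes a correction, and the subscript $+$ a corrected quantity.

\smallskip\noindent{\bf Step 1: correction of $u$ and $\omega$.}
By \eqref{ta} there is a unique $\hat\omega\in\R^\nu$ such that the odd function
\[
r:=\Phi^{-1}(F+\pa_{\hat\omega}u)=\Phi^{-1}F+\e\sum_a\hat\omega_at_a
\]
satisfies $\Pi_\cT r=0$. We have $\hat\omega\prec\e^5\zeta$ and $r\prec\e^6\zeta$. As $r$ has
zero mean, it contains only modes $k$ for which $(k,0)$ is non-trivial. Put
\[
v:=-(\cD^{-1}-B\cD^{-2})\Pi r,\qquad \hat u:=\Pi\Phi v .
\]
Then $\cN v=-\Pi r$. Both $v$ and $\hat u$ are even with zero mean, and both are
$\prec\e^4\zeta$ by \eqref{div} with $j=0$. By \eqref{LPhi} the new error is
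\[
F_+=\Phi\Pi^\perp r-\cL\Pi^\perp\Phi v+\cR v+\pa_{\hat\omega}\hat u
-J\Big[\hat u^2\int_0^1(1-t)\,h''(u+t\hat u)\,dt\Big]\prec\e^6\zeta^2,
\]
where \eqref{tails} is used for the first two terms.

\smallskip\noindent{\bf Step 2: correction of $b$ and $m$.}
With $p_+:=h'(u_+)$, the second error has become
\[
G':=G+\pa_{\hat\omega}b-(p_+-p)(1+b_x)\prec\e^4\zeta .
\]
Define a constant $\hat m$ and odd functions $\beta$, $\hat b$ by
\[
\pa_\alpha\beta+\hat m=-\Pi\,\cC^{-1}G',\qquad \hat b:=\Pi\,\cC\beta .
\]
Then $\hat m\prec\e^4\zeta$, and $\beta,\hat b\prec\e^2\zeta$ by \eqref{div}. We have
$G_+=G'+\hat m+(\pa_{\omega_+}-p_+\pa_x)\hat b$. Identity \eqref{transport}, for the data
$(p_+,b,\omega_+,m)$, turns this into
\[
G_+=\cC\big(\Pi^\perp\cC^{-1}G'+\pa_{\hat\omega}\beta\big)+G'\,\cC\beta_x
-(\pa_{\omega_+}-p_+\pa_x)\Pi^\perp\cC\beta\prec\e^4\zeta^2 .
\]

\smallskip\noindent{\bf Step 3: correction of $\Psi$ and $Z$.}
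Let $\hat\alpha:=\hat\omega-\hat m\bj\prec\e^4\zeta$ and $K_+:=K(p_+,b_+)$. The third error has
become
\[
R':=R+\dd_{\hat\alpha}(\Psi-\Id)-(K_+-K)\Psi .
\]
By Lemma~\ref{conj} and $(\Psi-\Id)\lD\prec\e^{-2}$, we have $R'\lD\prec\e^2\zeta$. Split
$\Pi(\Psi^{-1}R')=P-\hat Z$, with $\hat Z$ supported on trivial pairs and $P$ on the others.
Both matrices are odd, and $P\lD,\hat Z\lD\prec\e^2\zeta$. Since $\ad_\cD$ commutes with $\ad_B$
and $\ad_B^3=0$, the even matrix
\[
W:=-\sum_{n=0}^2(-\ad_B)^n\ad_\cD^{-n-1}P
\]
solves $[\cN,W]=-P$. We claim that
\begin{equation}\label{W}
W\prec\zeta,\qquad W\lD\prec\e^{-2}\zeta .
\end{equation}
For the term $n=0$ these bounds come from the two entries of the minimum in \eqref{div}. The
terms $n=1,2$ involve only entries of $P$ with $j\in S$ or $j'\in S$, for which $|j|\le CN_+$.
There each division costs $\e^{-2}$ times a fixed power of $N$, and each factor $B$ gains
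$\e^2$. This proves \eqref{W}.

Put $\hat\Psi:=\Pi(\Psi W)$ and $E:=\Pi^\perp(\Psi W)$, so that $\Psi_+=\Psi(\Id+W)-E$. We
substitute in \eqref{errors} and use $\dd_\alpha W-[Z,W]+\hat Z=-\Pi(\Psi^{-1}R')$. This gives
\[
R_+=\Psi\,\Pi^\perp(\Psi^{-1}R')+R'W+\Psi\,\dd_{\hat\alpha}W+\Psi W\hat Z
-\big(\dd_{\alpha_+}E-K_+E+EZ_+\big).
\]
By \eqref{tails} and \eqref{W}, $R_+\lD\prec\e^2\zeta^2$.

The bounds obtained for the corrections and for $F_+,G_+,R_+$ match the weights in
$\tn{\cdot}_0$ and $\cE$. The proposition follows from the choice of $\sigma$ and $N_*$.
\end{proof}

\section{The nonlinear iteration}\label{iter}

It is enough to prove Theorem~\ref{Main1} for integers $s\ge s_0$. Fix such an $s$ and set
\[
\vartheta:=4(s+\sigma),\qquad N_0:=\e^{-1/(2\vartheta)},\qquad N_{n+1}:=N_n^{3/2}.
\]

\begin{prop}\label{iteration}
For $\e$ small there are compact sets $\cG_0\supseteq\cG_1\supseteq\dots$ and admissible states
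$X_n$ on $\cG_n$, of degree $\le N_n$, with $\cE(X_n)\le N_n^{-\vartheta}$. The set $\cG_{n+1}$
consists of the points of $\cG_n$ at which $X_n$ satisfies \eqref{M1} and \eqref{M2} at scale
$N_n$.

On $\cG_\infty:=\bigcap_n\cG_n$ the $X_n$ converge to an admissible state $X_\infty$ with
$F=0$, $G=0$, $R=0$ and $\tn{X_\infty-X_0}_s\le\e^{1/4}$. For every $s'$, the quantity
$\tn{X_\infty-X_n}_{s'}$ tends to zero faster than any power of $N_n^{-1}$.
\end{prop}

\begin{proof}
For $\e$ small, $N_0\ge N_*(\vartheta)$ and $\cE(X_0)\le C\e\le\sqrt\e=N_0^{-\vartheta}$. Given
$X_n$, apply Proposition~\ref{step} on $\cG_{n+1}$. Since $\sigma\le\vartheta/4$,
\begin{equation}\label{gain}
\cE(X_{n+1})\le N_n^{\sigma-2\vartheta}\le N_{n+1}^{-7\vartheta/6},\qquad
\tn{X_{n+1}-X_n}_{s'}\le N_{n+1}^{s'}N_n^{\sigma-\vartheta}\quad\text{for all }s'.
\end{equation}
For $s'=s$ the last quantity is at most $N_n^{-1-\vartheta/2}$. The sum of these numbers is at
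most $N_0^{-\vartheta/2}=\e^{1/4}$. So $X_{n+1}$ is admissible and the induction continues.

Suppose that $\cE(X_n)\le N_n^{-\vartheta'}$ for some $\vartheta'\ge\vartheta$ and all large
$n$. The construction does not depend on the exponent, so \eqref{gain} holds with $\vartheta'$
in place of $\vartheta$ for all large $n$. Thus the same assumption holds for $7\vartheta'/6$,
and therefore for every exponent. This gives the stated convergence, and the errors of the
limit vanish by continuity.
\end{proof}

\subsection{Measure estimates}
The following lemma is proved in Appendix~\ref{nondeg}.

\begin{lem}[{\bf Twist condition}]\label{twist}
Let $\tr\le\tr_0(\nu)$, let $\e$ be small, and let $X$ be an admissible state on $\cG$. Let
$\phi$ be one of the functions $\omega\cdot k$ or $\alpha\cdot k+\kappa_{j_1}-\kappa_{j_2}$, with
$k\in\Z^\nu\setminus\{0\}$ and $j_1,j_2\in\Z$. Then
\[
\big|\{\xi\in\cG:|\phi(\xi)|<\eta\}\big|\le C\e^{-2}\eta\qquad\text{for all }\eta>0,
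\]
with $C$ depending only on $\nu$.
\end{lem}

This lemma covers $\alpha\cdot k$, by taking $j_1=j_2$. By \eqref{delta} it also covers
$\delta(k,j)$ for every non-trivial pair, since then $k^*\ne0$. By \eqref{high}, once \eqref{M1}
holds, condition \eqref{M2} can fail only for $|j|<C_1/\gamma$. With
$\gamma_n:=\e^2N_n^{-\tau}$ we obtain
\[
|\cG_n\setminus\cG_{n+1}|\le CN_{n+1}^\nu\,\e^{-2}\gamma_n\sum_{|j|<C_1/\gamma_n}\frac1{\lr j}
\le CN_n^{-2}\log(N_n/\e)\le C(\vartheta)N_n^{-1}.
\]
Summing over $n$,
\begin{equation}\label{measure}
\big|[1,4]^\nu\setminus\cG_\infty\big|\le C(\vartheta)\,\e^{1/(2\vartheta)} .
\end{equation}

\subsection{Conclusion of the proofs}

\begin{proof}[{\bf Proof of Theorem \ref{Main1}}]
Let $\xi\in\cG_\infty$, write $X_\infty=(u,\omega,b,m,\Psi,Z)$, and put $U(\f,x):=u(\f+\bj x)$.
This function is smooth and has zero mean. Since $F=0$, the function $U(\omega t,x)$ solves
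\eqref{DP2}. Propositions~\ref{start} and \ref{iteration} give \eqref{shape} for the amplitude
vector $\e^2\xi$. The $\bj_a$-th Fourier coefficient of $U(\f,\cdot)$ equals
$\e\sqrt{\xi_a}e^{\ii\f_a}+O(\e^2)$ in $C^1(\T^\nu)$, so the torus is embedded.

By \eqref{M1}, \eqref{M2} and the rate of convergence, the limit state satisfies, for all
large $n$,
\begin{equation}\label{limit}
|\omega\cdot k|\ge\gamma_n/2\quad(0<|k|\le N_{n+1}),\qquad
|\delta(k,0)|\ge\gamma_n/2\quad(2\le|k|\le N_{n+1}).
\end{equation}
In particular $\omega\cdot k\neq0$ for all $k\neq0$. For large $|k|$, choose $n$ with
$N_n<|k|\le N_{n+1}$; then $|\omega\cdot k|\ge\frac12\e^2|k|^{-\tau}$. So $\omega$ is
diophantine.

Finally let $\e_i:=2^{-i/2}$ and $\mathfrak A:=\bigcup_{i\ge i_0}\e_i^2\,\cG_\infty(\e_i)$, with
$i_0$ large. Where these sets overlap we choose either solution. If
$\e_i^2\le\e^2\le2\e_i^2$, then $[\e^2,2\e^2]^\nu\subset\e_i^2[1,4]^\nu$. Hence \eqref{measure}
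implies \eqref{density}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main2}}]
For the limit state, \eqref{LPhi} reads $\cL\Phi=\Phi\cN$, and the identity in \eqref{Nta} reads
$\cN t_a=0$. As in Step 0, it follows that $B$ vanishes on the $\sin\theta_a$, that it maps
$\cT$ into their span, and that $B^2=0$. Then $\cD^2t_a=(\cD-B)\cN t_a=0$. By \eqref{limit},
$t_a\in\cT$. By \eqref{ta}, the $t_a$ and the $\sin\theta_a$ have the same span.

Let $\Theta(\f):=\diag(e^{\ii\tl(j)\cdot\f})$ and $\Upsilon:=\cA_b\Psi\Theta$. The function $b$
is smooth, and a matrix $A$ has norm at most $C_{s'}\|A\|_{s'}$ on $H^{s'}(\T)$. So
$\Upsilon^{\pm1}(\f)$ are uniformly bounded on every $H_0^{s'}(\T)$. By the definition of a
block, $\mathsf B:=\Theta^{-1}B\Theta$ does not depend on $\f$, and
\[
\Upsilon^{-1}\cL\Upsilon=\pa_\omega-\ii\diag_{j\in S^c}(\Omega_j)+\mathsf B .
\]
This is the reduced equation. Along its solutions $|z_j|$ is constant for $j\in S^c$, and
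$z_S(t)=z_S(0)-t\,\mathsf Bz_S(0)$. The function $\Theta\mathsf Bz_S(0)$ is a constant
combination of the $\sin\theta_a$, hence of the $t_a$. Since $\Phi t_a=\e^{-1}\pa_{\f_a}U$, the
last claim follows.
\end{proof}

\appendix

\section{Non-degeneracy conditions}\label{nondeg}

In this appendix the constants in $O(\tr)$ depend only on $\nu$.

\begin{proof}[{\bf Proof of Lemma \ref{res}}]
(i) Let $j:=\bj\cdot\ell$ and $\Sigma:=\sum_a\ell_a$. Then
$d_\ell=\sum_a\ell_a\mu(\bj_a)-\mu(j)$, and
\[
j=\bj_1(\Sigma+O(\tr)),\qquad \bj_1\sum_a\ell_a\mu(\bj_a)=3\Sigma+O(\tr).
\]
If $|\Sigma|\ge2$, then $\bj_1\mu(j)=3/\Sigma+O(\tr)$. If $\Sigma=0$, then
$1\le|j|\le6\tr\bj_1$, and so $\bj_1|\mu(j)|\ge1/(4\tr)$. In both cases $d_\ell\ne0$. This
covers all $\ell$ with $|\ell|$ even.

By symmetry it remains to treat $\Sigma=1$. We use a sign change argument of the kind found in
Steinig \cite{St}. List the sites with $\ell_a>0$, each repeated $\ell_a$ times, as
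$x_1,\dots,x_n$. List $j$ and the sites with $\ell_a<0$, each repeated $|\ell_a|$ times, as
$y_1,\dots,y_n$. Here $n\in\{2,3\}$ and all entries exceed $3$. The two lists are not
permutations of each other, since a site with $\ell_a<0$ occurs only in the second. On
$[3,\infty)$ consider
\[
\chi(t):=\#\{i:x_i>t\}-\#\{i:y_i>t\}.
\]
This is a non-zero, integer valued step function with compact support in $(3,\infty)$ and total
variation at most $6$. Hence it changes sign at most twice. So there are $3\le t_1<t_2$ such
that one of $\pm\chi$ is $\le0$ on $(t_1,t_2)$ and $\ge0$ outside $[t_1,t_2]$.

We have $\sum_i(\phi(x_i)-\phi(y_i))=\int\chi\phi'$ for every smooth $\phi$, and
$\sum x_i=\sum y_i$. If $d_\ell=\tilde d_\ell=0$, then $\chi$ is therefore orthogonal to $1$,
$\mu'$ and $\tilde\lambda'$. On $[3,\infty)$,
\[
\mu''=\frac{6t(t^2-3)}{(1+t^2)^3}>0,\qquad \mu'''=-\frac{18(t^4-6t^2+1)}{(1+t^2)^4}<0,
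\]
while $\tilde\lambda''$ is positive and increasing. Thus $\tilde\lambda''/\mu''$ is strictly
increasing, which means that $\tilde\lambda'$ is a strictly convex function of $\mu'$.
Subtracting a chord, we find a function $\psi=\tilde\lambda'-c_1\mu'-c_2$ which is negative on
$(t_1,t_2)$ and positive outside $[t_1,t_2]$. Then $\int\chi\psi\ne0$, a contradiction.

\smallskip
(ii) As above, $\bj\cdot k=0$ forces $\sum_ak_a=0$. The sites are distinct, so $|k|=4$. Hence
$\bo\cdot k=\mu(x_1)+\mu(x_2)-\mu(y_1)-\mu(y_2)$ for two different pairs of sites with
$x_1+x_2=y_1+y_2$. This is not zero, because $\mu$ is strictly convex on $[3,\infty)$.

\smallskip
(iii) Write $k=\tl(n_1)+\tl(n_2)$ with $n_1\in S$, $n_2\in S\cup\{0\}$ and $n:=n_1+n_2\ne0$.
Then $j'=j+n$. With $P:=1+n_1n_2$ and $Q:=1-jj'$ one has
\[
\mu(n_1)+\mu(n_2)=\frac{3nP}{(2-P)^2+n^2},\qquad \mu(j')-\mu(j)=\frac{3nQ}{(2-Q)^2+n^2},\qquad
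P-Q=(n_1+j)(n_2+j).
\]
Subtracting, we obtain
\begin{equation}\label{factor}
\mu(n_1)+\mu(n_2)+\mu(j)-\mu(j')
=\frac{3n\,(n_1+j)(n_2+j)\,(4+n^2-PQ)}{(1+n_1^2)(1+n_2^2)(1+j^2)(1+j'^2)} .
\end{equation}
The left hand side is $\bar\delta(k,j)$. If $j=-n_1$ or $j=-n_2$, then the pair is trivial or
$jj'=0$. It remains to examine the last factor.
\begin{itemize}
\item If $n_2=0$, it equals $3+n_1^2+n_1j+j^2>0$.
\item If $n_1n_2<0$, then $0<|(4+n^2)/P|<1$, so this quotient is not the integer $Q$.
\item If $n_1n_2>0$, then $0<(4+n^2)/P<5$, whereas $|jj'|\ge|n|/2>1/\tr$ gives $|Q|>5$.
\end{itemize}
So $\bar\delta(k,j)\ne0$. As $|j|\to\infty$ it tends to $\mu(n_1)+\mu(n_2)\ne0$, and there are
finitely many $k$. The lower bound is therefore uniform.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{twist}}]
Let $\Lambda:=-\frac29\bj_1^3$ and $\mathtt g(t):=t/(1+t^2+t^4)$. Since
$1+t^2+t^4\ge\frac34+2t^2\ge\sqrt6\,|t|$, we have $|\mathtt g|\le1/\sqrt6$. For $n\in S^+$ and
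$j\ne\pm n$ put $t:=j/\bj_1$, $y:=n/\bj_1=1+O(\tr)$ and $\iota:=1/\bj_1=O(\tr)$. By \eqref{w},
\[
\frac{\tw(j,n)}\Lambda=\frac{3t(\iota^2+y^2)^3}{(3\iota^2+t^2+y^2)^2-t^2y^2}
=3\mathtt g(t)+O(\tr),\qquad \frac{\tw(n,n)}\Lambda=2+O(\tr).
\]
The first estimate is uniform in $t\in\R$, because the denominator is at least
$\frac34(t^2+y^2)^2$. Note that $3\mathtt g(1)=1$ and
$\frac23\bj_a(1+\bj_{a'}^2)=\Lambda(-3+O(\tr))$.

Let $\mathbf 1:=(1,\dots,1)$, and let $\mathbb U$ be the $\nu\times\nu$ matrix with all entries
equal to $1$. By \eqref{freq} and admissibility, $\alpha$, $\omega$ and $\kappa_j$ are affine
functions of $\xi$, up to terms with Lipschitz constant at most $C\e^{9/4}$, uniformly in $j$.
Their linear parts are, respectively,
\[
\e^2\Lambda\big(\Id+\mathbb U+O(\tr)\big),\qquad
\e^2\Lambda\big(\Id-2\mathbb U+O(\tr)\big),\qquad
\e^2\Lambda\big(3\mathtt g_j\mathbf 1^T+O(\tr)\big),
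\]
where $\mathtt g_j:=\mathtt g(j/\bj_1)$ for $j\in S^c$ and $\mathtt g_j:=0$ otherwise.

Choose $a$ with $|k_a|$ maximal. For $\phi=\alpha\cdot k+\kappa_{j_1}-\kappa_{j_2}$ take
$v:=\te_a-\mathbf 1/(\nu+1)$. Then $(\Id+\mathbb U)v=\te_a$ and $\mathbf 1\cdot v=1/(\nu+1)$. So
the derivative along $v$ of the affine part of $\phi$ is
\[
\e^2\Lambda\Big(k_a+\frac{3(\mathtt g_{j_1}-\mathtt g_{j_2})}{\nu+1}+O(\tr)|k_a|\Big).
\]
Since $\nu\ge2$, the middle term has modulus at most $2/\sqrt6<5/6$. For $\phi=\omega\cdot k$
take $v:=\te_a-2\cdot\mathbf 1/(2\nu-1)$. Then $(\Id-2\mathbb U)v=\te_a$, and the same formula
holds without the middle term.

In both cases, for $\tr\le\tr_0(\nu)$, the derivative has modulus at least
$\e^2|\Lambda|/7\ge2\e^2$. For $\e$ small it follows that
$|\phi(\xi+tv)-\phi(\xi)|\ge\e^2|t|$ whenever both points lie in $\cG$. So the set
$\{|\phi|<\eta\}$ meets each line parallel to $v$ in a set of diameter at most $C\e^{-2}\eta$,
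and Fubini's theorem concludes the proof.
\end{proof}

\section{Technical lemmata}\label{tech}

We use two classical estimates for smooth functions on $\T^\nu$, see
\cite[Appendix A]{Ho} or \cite[Part II, \S2]{Ha}. Let $s\ge1$ be an integer. If
$\phi\in C^\infty(\R)$ and $|u|_{C^0}\le1$, then
\begin{equation}\label{Cs1}
|\phi(u)|_{C^s}\le C(s,\phi)\,(1+|u|_{C^s}).
\end{equation}
If $Y:\T^\nu\to\R^\nu$ is small enough in $C^1$, independently of $s$, then $\mathrm{id}+Y$ is a
diffeomorphism and
\begin{equation}\label{Cs2}
|v\circ(\mathrm{id}+Y)^{\pm1}|_{C^s}\le C_s\big(|v|_{C^s}+|Y|_{C^s}|v|_{C^1}\big).
\end{equation}

\begin{proof}[{\bf Proof of Lemma \ref{calc}}]
(i) The norm $|\cdot|_j$ is submultiplicative. Each of $\lr j$ and $\lr{j+\bj\cdot\ell}$ is at
most $C\lr\ell$ times the other, and $\lr{k}^s\le C_s(\lr{k-\ell}^s+\lr\ell^s)$. Hence
\eqref{prod} gives
\[
\|AA'\|_s\le C_s\big(\|A\|_s\|A'\|_1+\|A\|_0\|A'\|_{s+1}\big),\qquad
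\|\lD^{-1}A'\lD\|_s\le C\|A'\|_{s+1}.
\]
Moreover $\|A[v]\|_s\le\|A\circ v\|_s$, $\|\dd_\alpha A\|_s\le C|\alpha|_0\|A\|_{s+1}$ and
$\|Jv\|_s\le C\|v\|_{s+1}$. All the claims follow.

(ii) We have $\lr{k_1+\dots+k_n}^s\le n^s\sum_i\lr{k_i}^s$, and so
$\|A^n\|_s^{\sup}\le n^{s+1}2^{1-n}\|A\|_s$. Hence $A':=(\Id+A)^{-1}$ satisfies
$\|A'\|_s^{\sup}\le C_s(1+\|A\|_s)$. For the Lipschitz part use
$A'(\xi)-A'(\xi')=-A'(\xi)\big(A(\xi)-A(\xi')\big)A'(\xi')$, and estimate the entries of this
product as in (i).

(iii), (iv) For a traveling wave let $[v]_s$ be the sum of the supremum and the Lipschitz
constant of the map $\xi\mapsto v(\xi)\in C^s(\T^\nu)$. Then $[v]_s\le C_s\|v\|_s$ and
$\|v\|_s\le C_s[v]_{s+\nu+1}$. So the relation $\prec_M$ may be checked in the norms
$[\,\cdot\,]_s$. The suprema are bounded by \eqref{Cs1} and by \eqref{Cs2} with $Y=\bj b$. For
the difference quotients, join the values at $\xi$ and $\xi'$ by a segment and differentiate
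along it, using $\phi'$ in (iii) and \eqref{dC} in (iv). The resulting terms are bounded by the
same two estimates and by (i). Finally $\cA_bv=(1+b_x)\cC_bv$ and
$\cA_b^{-1}v=\cC_b^{-1}[v/(1+b_x)]$, and (ii) applies to $1/(1+b_x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHM} P. Baldi, M. Berti, E. Haus, R. Montalto,
\emph{Time quasi-periodic gravity water waves in finite depth},
Invent. Math. 214 (2018), 739--911.

\bibitem{BBM1} P. Baldi, M. Berti, R. Montalto,
\emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation},
Math. Ann. 359 (2014), 471--536.

\bibitem{BBM2} P. Baldi, M. Berti, R. Montalto,
\emph{KAM for autonomous quasi-linear perturbations of KdV},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 33 (2016), 1589--1638.

\bibitem{BBP} M. Berti, L. Biasco, M. Procesi,
\emph{KAM for reversible derivative wave equations},
Arch. Ration. Mech. Anal. 212 (2014), 905--955.

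\bibitem{BB} M. Berti, P. Bolle,
\emph{A Nash--Moser approach to KAM theory},
Fields Inst. Commun. 75 (2015), 255--284.

\bibitem{BFM} M. Berti, L. Franzoi, A. Maspero,
\emph{Traveling quasi-periodic water waves with constant vorticity},
Arch. Ration. Mech. Anal. 240 (2021), 99--202.

\bibitem{CFH} C. Caracciolo, J.-Ll. Figueras, A. Haro,
\emph{A parametrization algorithm to compute lower dimensional elliptic tori in Hamiltonian
systems}, arXiv:2405.06432.

\bibitem{DHH} A. Degasperis, D. D. Holm, A. N. W. Hone,
\emph{A new integrable equation with peakon solutions},
Theoret. and Math. Phys. 133 (2002), 1463--1474.

\bibitem{DP} A. Degasperis, M. Procesi,
\emph{Asymptotic integrability}, in: Symmetry and Perturbation Theory (Rome, 1998),
World Scientific, 1999, 23--37.

\bibitem{FG} R. Feola, F. Giuliani,
\emph{Quasi-periodic traveling waves on an infinitely deep fluid under gravity},
arXiv:2005.08280.

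\bibitem{FGMP} R. Feola, F. Giuliani, R. Montalto, M. Procesi,
\emph{Reducibility of first order linear operators on tori via Moser's theorem},
J. Funct. Anal. 276 (2019), 932--970.

\bibitem{FGPa} R. Feola, F. Giuliani, S. Pasquali,
\emph{On the integrability of Degasperis--Procesi equation: control of the Sobolev norms and
Birkhoff resonances}, J. Differential Equations 266 (2019), 3390--3437.

\bibitem{FGP1} R. Feola, F. Giuliani, M. Procesi,
\emph{Reducibility for a class of weakly dispersive linear operators arising from the
Degasperis Procesi equation}, arXiv:1806.06604.

\bibitem{FGP} R. Feola, F. Giuliani, M. Procesi,
\emph{Reducible KAM tori for the Degasperis--Procesi equation},
Comm. Math. Phys. 377 (2020), 1681--1759; arXiv:1812.08498.

\bibitem{GZ} J. Geng, G. Zhou,
\emph{Quasi-periodic traveling waves for the quasi-geostrophic equation on the $\beta$-plane},
arXiv:2612.16460.

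\bibitem{Ha} R. S. Hamilton,
\emph{The inverse function theorem of Nash and Moser},
Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65--222.

\bibitem{Ho} L. H\"ormander,
\emph{The boundary problems of physical geodesy},
Arch. Ration. Mech. Anal. 62 (1976), 1--52.

\bibitem{Ku} S. B. Kuksin,
\emph{Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary
spectrum}, Funct. Anal. Appl. 21 (1987), 192--205.

\bibitem{Mo} J. Moser,
\emph{Convergent series expansions for quasi-periodic motions},
Math. Ann. 169 (1967), 136--176.

\bibitem{St} J. Steinig,
\emph{On some rules of Laguerre's, and systems of equal sums of like powers},
Rend. Mat. (6) 4 (1971), 629--644.

\bibitem{W} C. E. Wayne,
\emph{Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory},
Comm. Math. Phys. 127 (1990), 479--528.

\bibitem{X} H. Xue,
\emph{Quasi-periodic standing waves for reversible quasilinear Klein--Gordon equations},
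arXiv:2612.42859.

\end{thebibliography}

\end{document}
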